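\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{a4wide}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\pf}{\noindent{\bf Proof.} }

\title{The Stefan problem without sign specification:\\
global solutions and failure of uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the one-dimensional one-phase Stefan problem when the initial temperature has no prescribed sign, so that the interface can move in both directions and its speed can blow up. For every bounded and integrable initial temperature we construct a global solution with minimal jumps. Every such solution is classical except at a set of times which can accumulate only at zero. It is unique as soon as the initial temperature has a limit at the interface, and every classical solution has exactly one continuation past its singularities. For general data uniqueness is false: we exhibit a bounded temperature, smooth away from the interface, which has a continuum of solutions. The proofs are based on a signed mass density associated with the temperature.
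\end{abstract}

\section{Introduction and results}
\label{sec:1}

Warm water melts the ice that it touches, while water cooled below the freezing point freezes onto it. We consider a column of water which may be warm in some places and supercooled in others. The water fills the half line $(-\infty,X_t)$, the ice fills the rest and is kept at temperature $0$, and the latent heat is $1$. The temperature $v$ and the edge $X_t$ then solve the Stefan problem
\begin{equation}
\label{stefan}
\frac{\partial v}{\partial t}=\frac12\frac{\partial^2v}{\partial r^2}\quad(r<X_t),\qquad
v(X_t,t)=0,\qquad \frac{dX_t}{dt}=-\frac12\frac{\partial v}{\partial r}(X_t,t).
\end{equation}
For regular data of any sign there is a classical solution for a short time \cite{FP}. If the initial temperature is non-negative (the problem has a ``sign specification'') this solution is global. Otherwise the speed of the edge can become infinite \cite{Sherman,FPHO}, and one has to ask whether the evolution can be continued, and in how many ways.

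Carinci, De Masi, Giardin\`a and Presutti \cite{CDGP} approach this question through the function
\begin{equation}
\label{rho}
\rho(r,t)=2\int_r^{X_t}\big(1+v(r',t)\big)\,dr'\quad (r<X_t),\qquad \rho(r,t)=0\quad(r\ge X_t),
\end{equation}
which solves
\begin{equation}
\label{fick}
\frac{\partial \rho}{\partial t}=\frac12\frac{\partial^2\rho}{\partial r^2}\quad(r<X_t),\qquad
\rho(X_t,t)=0,\qquad -\frac12\frac{\partial \rho}{\partial r}(X_t,t)=1.
\end{equation}
Thus $\rho$ is a diffusing mass density from which the edge extracts a unit current. When $\rho\ge0$ they obtain a unique global generalized solution by mass transport inequalities. (Their mass is injected at the origin; here the reservoir is at $-\infty$.) A second theory, based on a rule of minimal jumps, covers the purely supercooled case $v\le0$, where the edge is monotone \cite{DIRT,DNS,CRS,Munoz}.

In this paper neither $v$ nor $\rho$ has a sign. We prove that the evolution can always be continued, that after any positive time it meets finitely many singularities, and that it passes each of them in only one way. A sign condition is needed only for uniqueness at time $0$, and only in an arbitrarily small neighborhood of the initial edge. We also prove that it cannot be dropped there.

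\subsection{The free boundary problem.}

\begin{definition}[Data and classical solutions]
An {\em initial datum} is a function $v_0\in L^1(\R)\cap L^\infty(\R)$ which vanishes on $\R_+$. We set $X_{0-}=0$ and
\[
\rho_0(r)=2\int_r^0\big(1+v_0(r')\big)\,dr'\quad(r<0),\qquad \rho_0(r)=0\quad(r\ge0).
\]
A pair $(X,v)$ is {\em classical} in an open time interval $I$ if $X\in C^\infty(I)$, $v$ is $C^\infty$ in $\{r\le X_t,\ t\in I\}$, and \eqref{stefan} holds there.
\end{definition}

To go beyond classical solutions we express the boundary condition with Brownian motion. Let $P_{r;s}$ be the law of a Brownian motion $B$ which starts from $r$ at time $s$, and let $P_r=P_{r;0}$. Given a c\`adl\`ag function $X:\R_+\to\R$, put $\tau_s=\inf\{t\ge s:B_t\ge X_t\}$, $\tau=\tau_0$, and define $v$ by
\begin{equation}
\label{vdef}
v(r,t)\,dr=\int v_0(r')\,P_{r'}\big[\tau>t,\ B_t\in dr\big]\,dr'.
\end{equation}
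The last equation in \eqref{stefan} is replaced by conservation of energy.

\begin{definition}[Weak solutions]
A c\`adl\`ag function $X$ is a {\em weak solution} with datum $v_0$ if
\begin{equation}
\label{energy}
X_t+\int v(r,t)\,dr=\int v_0(r)\,dr\qquad\text{for all }t\ge0 .
\end{equation}
Its density $\rho$ is defined by \eqref{rho}, and $\rho(\cdot,0-):=\rho_0$.
\end{definition}

\subsection{Physical solutions and their singularities.}

We shall see that $\rho(r,\cdot)$ is c\`adl\`ag and that a weak solution can only jump to the left. In a jump the layer $(X_t,X_{t-})$ freezes at once, and \eqref{energy} says that $\rho(X_t,t-)=0$. This equation may have several roots.

\begin{definition}[Physical solutions]
A weak solution is {\em physical} if
\begin{equation}
\label{jump}
X_t=\sup\{r<X_{t-}:\ \rho(r,t-)>0\}\qquad\text{for all }t\ge0 .
\end{equation}
A time $t>0$ is {\em regular} if $(X,v)$ is classical in a neighborhood of $t$, and {\em singular} otherwise. We denote by $N(t)\le\infty$ the number of sign changes of $\rho(\cdot,t)$.
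\end{definition}

\begin{remark}
By Lemma \ref{lem:jump} below, no weak solution can make a shorter jump than \eqref{jump}, and continuous weak solutions are physical. For $v_0\le0$ our definition is the one in \cite{DNS}, after a reflection of space. Observe that $X_0=\sup\{r:\rho_0(r)>0\}$ is determined by the datum.
\end{remark}

\begin{theorem}[Global existence and regularity]
\label{thm:exist}
Let $v_0$ be any initial datum.
\begin{itemize}
\item[(a)] There exists a physical solution, defined for all $t\ge0$.
\item[(b)] For every physical solution, $N(t)$ is non-increasing and is finite for $t>0$. For each $s\ge0$ there are at most $N(s)/2$ singular times in $(s,\infty)$.
\end{itemize}
\end{theorem}

Singularities are therefore caused by the sign changes of $\rho$, and each one uses up at least two of them.

\subsection{Uniqueness and its failure.}

\begin{theorem}[Uniqueness]
\label{thm:uniq}
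Let $v_0$ be any initial datum.
\begin{itemize}
\item[(a)] Two physical solutions with datum $v_0$ which agree in $[0,t_0)$ for some $t_0>0$ agree at all times.
\item[(b)] The physical solution is unique if $\rho_0\ge0$ in a left neighborhood of $X_0$, or if $v_0\le0$ in a left neighborhood of $X_0$. In particular it is unique whenever $v_0$ has a left limit at $X_0$.
\item[(c)] Suppose the physical solution $X$ is unique. Let $v_0^n\to v_0$ in $L^1$ with $\sup_n\|v_0^n\|_\infty<\infty$, and let $X^n$ be physical solutions with data $v_0^n$. Then $X^n_t\to X_t$ at every continuity point $t>0$ of $X$.
\end{itemize}
\end{theorem}

Thus the problem is globally well posed for every continuous initial temperature, and for every one of bounded variation, whatever its sign and size. If $v_0(0-)=0$, as in the classical theory, the solution is classical in an initial time interval (Proposition \ref{prop:reg}), and so it has finitely many singular times in all.

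Our last theorem shows that a restriction such as the one in (b) is necessary.

\begin{theorem}[Non-uniqueness]
\label{thm:non}
There is a bounded, compactly supported initial datum $v_0$, of class $C^\infty$ in $(-\infty,0)$, which has a continuum of physical solutions, all with $X_0=0$.

Moreover there are data $v_0^a$, $a\ge0$, which are uniformly bounded, converge to $v_0$ in $L^1$ as $a\to\infty$, and have a unique physical solution $X^a$, such that each solution in this continuum is the limit of $X^{a_n}$ along a sequence $a_n\to\infty$.
\end{theorem}

By Theorem \ref{thm:exist} these solutions are classical except at times accumulating at most at $0$. By Theorem \ref{thm:uniq}(a) any two of them separate immediately. Since all of them are limits of well posed problems, no further selection rule can produce a solution which depends continuously on the datum in the sense of Theorem \ref{thm:uniq}(c).

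\subsection{Scheme of the proofs}

In Section \ref{sec:2} we show that $v$ and $\rho$ are obtained from their initial values by the same killed Brownian motion, and we deduce the a priori estimates. In Section \ref{sec:3} we prove a compactness result which gives existence and stability.

In Section \ref{sec:4} we apply the maximum principle to $C\rho\pm v$. It bounds the speed of the edge for as long as the last positive part of $\rho$ survives, and this leads to Theorem \ref{thm:exist}(b). In Section \ref{sec:5} uniqueness is derived from a one-sided $L^1$ inequality for the densities of two solutions.

Theorem \ref{thm:non} is proved in Section \ref{sec:6}. The density $\rho_0$ is a sequence of rescaled cells accumulating at the edge. Each cell is a positive bump screened from the edge by a larger negative one. If the edge arrives early, it jumps over the negative bump and then needs a long time to extract the positive mass. If it arrives late, diffusion has already cancelled the positive bump and the edge passes at once. Early and late arrivals therefore alternate, and the datum does not determine which of them occur at the even scales.

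\subsection{Remarks}

\noindent{\it The supercooled problem.}
The rule \eqref{jump} comes from particle systems with self-excitation \cite{DIRT,HLS}. For $v_0\le0$, existence is proved in \cite{CRS}. Uniqueness is proved in \cite{DNS} for bounded data with locally finitely many changes of monotonicity, and under other conditions in \cite{MS,Munoz,BH}. The work closest to Theorems \ref{thm:exist}(b) and \ref{thm:uniq}(a) is that of Mu\~noz \cite{Munoz}, who proves for integrable $v_0\le0$ that singular times do not accumulate at positive times and that short-time uniqueness implies global uniqueness. In \cite{DNS,Munoz} one counts sign changes of $\partial v/\partial r$, in the tradition of \cite{Matano}, and the edge is monotone. We count those of $\rho$ instead, which requires no monotonicity. For a two-phase problem with jumps and a non-monotone front see \cite{BS}.

\medskip
\noindent{\it Non-uniqueness.}
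Weak solutions with non-minimal jumps are easily seen to be non-unique \cite{CRS}, and loss of uniqueness after instantaneous freezing is discussed in \cite{CK} for a problem with two edges. To our knowledge Theorem \ref{thm:non} is the first example in the literature for one edge obeying the minimal rule \eqref{jump}.

\medskip
\noindent{\it Mass transport.}
Integrated forms of the temperature have long been used to study blow-up \cite{FPHO}. The reading of $\rho$ as a mass which is removed at the edge, the use of a time-discrete scheme, and the $L^1$ contraction property of the removal are taken from \cite{CDGP}; see also \cite{book}.

\medskip
\noindent{\it What is not proved.}
We treat the half line only. On the bounded interval of \cite{CDGP} the edge could in addition reach the reservoir. Also, the datum in Theorem \ref{thm:non} is large in $L^\infty$, and we do not know how small it can be made.

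\section{Probabilistic representation and a priori estimates}
\label{sec:2}

We write $H=\int v_0$, $L=\|v_0\|_1$, and we fix $K\ge\max\{1,\|v_0\|_\infty\}$. We denote by $G_t$ the Gaussian density of variance $t$, and partial derivatives by subscripts. A superscript $+$ denotes the positive part.

Let $X$ be any c\`adl\`ag function and let $W$ be a Brownian motion started from $r$. For $f$ with at most linear growth set
\begin{equation}
\label{back}
T_tf(r)=\E\big[f(W_t);\ W_u<X_{t-u}\text{ for all }u\in[0,t]\big].
\end{equation}
Brownian motion is reversible with respect to Lebesgue measure, so
\begin{equation}
\label{dual}
T_tf(r)\,dr=\int f(r')\,P_{r'}\big[\tau>t,\ B_t\in dr\big]\,dr' .
\end{equation}
We choose the version $v(\cdot,t)=T_tv_0$. Then $|v|\le K$ and $|v(\cdot,t)|\le G_t*|v_0|$. Define also
\begin{equation}
\label{hat}
\hat\rho(r,t)=2(H-r)-2\int_{-\infty}^rv(r',t)\,dr',\qquad r\in\R ,
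\end{equation}
and define $\hat\rho(r,0-)$ by the same formula with $v_0$. This function is $2(1+K)$-Lipschitz in $r$. By \eqref{vdef} and dominated convergence it is c\`adl\`ag in $t$, and its left limit is obtained by replacing $\{\tau>t\}$ with $\{\tau\ge t\}$.

In the rest of this section $X$ is a weak solution. Condition \eqref{energy} means that $X_t=\int v_0(r)P_r[\tau\le t]\,dr$. By the Markov property,
\begin{equation}
\label{incr}
X_t-X_s=\int v(r,s)\,P_{r;s}[\tau_s\le t]\,dr,\qquad 0\le s\le t .
\end{equation}

\begin{lemma}[Preliminaries]
\label{lem:prel}
\
\begin{itemize}
\item[(i)] $X$ has total variation at most $L$, $|X_t|\le L$ and $X_t\le X_{t-}$. The set $\Omega=\{(r,t):t>0,\ r<X_t\}$ is open.
\item[(ii)] $X_t-X_s\le K\sqrt{t-s}$ for $s\le t$.
\item[(iii)] For $r\le X_t$ we have $\rho(r,t)=\hat\rho(r,t)=\rho(r,t-)$, while $\hat\rho(r,t)=2(X_t-r)$ for $r\ge X_t$. Moreover $\rho(r,t)>0$ for $r<-2L$. In $\Omega$ the functions $v$ and $\rho$ solve the heat equation and are analytic in $r$, and $\rho_t=-v_r$.
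\item[(iv)] Let $(r,t)\in\Omega$ and let $\zeta$ be the first $u\in[0,t]$ with $W_u\ge X_{t-u}$ $(\zeta=\infty$ if there is none$)$. Then $f(W_u,t-u)\one_{u<\zeta}$, $u\in[0,t]$, is a right-continuous martingale for $f=v$ and a continuous martingale for $f=\rho$. In particular $\rho(\cdot,t)=T_t\rho_0$.
\end{itemize}
\end{lemma}

\pf (i) The bounds follow from $X_t=\int v_0(r)P_r[\tau\le t]\,dr$. A path from $\R_-$ which is absorbed at time $t$ has $X_t\le B_t\le X_{t-}$. If $X_t>X_{t-}$ there is no such path, and then $X$ cannot jump at $t$, a contradiction. So $X_t\le X_{t-}$, hence $X$ is lower semicontinuous and $\Omega$ is open.

(ii) Let $s'$ be a minimum point of $X$ in $[s,t]$. By \eqref{incr},
\[
X_t-X_s\le X_t-X_{s'}\le K\int_0^\infty P_0\Big[\max_{u\le t-s'}B_u\ge x\Big]dx\le K\sqrt{t-s}.
\]

(iii) The identities follow from \eqref{energy}, \eqref{hat} and the fact that the paths absorbed at time $t$ lie in $[X_t,\infty)$. Also $\hat\rho(r,t)\ge2(-r-2L)$. By the strong Markov property in \eqref{back}, $v$ has the parabolic mean value property in $\Omega$. It is therefore a smooth solution of the heat equation, and so it is analytic in $r$. As $r\to-\infty$, $v\to0$ locally uniformly in $t>0$, and $v_r\to0$ by interior estimates. Integrating the equation over $(-\infty,r)$ gives $\rho_t=-v_r=\frac12\rho_{rr}$.

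(iv) For $v$ this is the Markov property. For $\rho$ we have a continuous local martingale before time $\zeta\wedge t$. If $\zeta\le t$ and $u\uparrow\zeta$, right-continuity of $X$ gives $X_{t-u}-W_u\to0$. Since $|\rho(r,t)|\le2(1+K)(X_t-r)^+$, the process tends to $0$. It is continuous at $u=t$ as well, since $\rho(\cdot,s)\to\rho(\cdot,0)$ locally uniformly as $s\downarrow0$. It is dominated by a multiple of $1+\max_{u\le t}|W_u|$, so it is a martingale. \qed

\begin{lemma}[Maximum principle]
\label{lem:max}
Let $f$ be a linear combination of $\rho$ and $v$, and let $\ga$ be continuous in $[t_1,t_2]$ with $\ga(t)<X_t$. Suppose that $f(\ga(t),t)\ge0$ for $t\in(t_1,t_2]$ and that $f(\cdot,t_1)\ge0$ a.e.\ in $(\ga(t_1),X_{t_1})$. Then $f(r,t)\ge0$ for $\ga(t)\le r<X_t$, $t\in(t_1,t_2]$. The inequality is strict if it is strict on $\ga$.
\end{lemma}

\pf Stop the martingale of Lemma \ref{lem:prel}(iv) when $W_u=\ga(t-u)$ or $u=t-t_1$. The last statement follows from the strong maximum principle. \qed

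\begin{lemma}[Good times]
\label{lem:good}
There is $C_0=C_0(K,L)$ such that for all $t\ge0$ and $h\in(0,1]$ there is $s\in[t+h/2,t+h]$ with
\begin{equation}
\label{good}
|v(X_s-x,s)|\le C_0\,x/h\quad(x>0),\qquad \rho(X_s-x,s)\ge x\quad(0<x\le h/C_0).
\end{equation}
\end{lemma}

\pf Put $A=4L+1$ and $Y_{s}=X_{s}-X_t+A(s-t)/h$. Then $Y_t=0$ and $Y_{t+h}\ge A-L$. Let $s$ be the first time after $t$ with $Y_s\ge A-L$. Then $A(s-t)/h\ge A-2L$, so $s-t\ge h/2$. Moreover $X_{s-u}\le X_s+Au/h$ for $0\le u\le s-t$.

If $\Phi$ is the standard normal distribution function, then for $x,c\ge0$
\[
P_0[B_u<x+cu\text{ for all }u\le\theta]=\Phi\Big(\frac{c\theta+x}{\sqrt\theta}\Big)-e^{-2cx}\,\Phi\Big(\frac{c\theta-x}{\sqrt\theta}\Big)\le x\,(2c+\theta^{-1/2}).
\]
Used in \eqref{back} with $c=A/h$ and $\theta=h/2$, this gives the first bound. The second follows from the first and \eqref{rho}. \qed

\medskip

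The next lemma extends \cite[Proposition 1.2]{HLS} to temperatures of any sign.

\begin{lemma}[Minimal jumps]
\label{lem:jump}
For every $t\ge0$, $\rho(\cdot,t)$ takes positive values in every left neighborhood of $X_t$. Consequently a weak solution is physical if and only if
\begin{equation}
\label{noover}
\rho(\cdot,t-)\le0\quad\text{in }(X_t,X_{t-})\qquad\text{for all }t\ge0 .
\end{equation}
\end{lemma}

\pf Suppose $\rho(\cdot,t)\le0$ in $(b,\infty)$ for some $b<X_t$. Take $s$ from Lemma \ref{lem:good} and $r=X_s-h/C_0$, so that $\rho(r,s)\ge h/C_0$. As $h\to0$ we have $r\to X_t$. Then Lemma \ref{lem:prel}(iv) gives $\rho(r,s)\le G_{s-t}*\rho^+(\cdot,t)(r)\le Ce^{-c/h}$, a contradiction. The second statement follows because $\rho(\cdot,t)=\rho(\cdot,t-)$ to the left of $X_t$. \qed

\section{Existence of physical solutions}
\label{sec:3}

By Lemma \ref{lem:prel}(iii), a physical solution satisfies
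\begin{equation}
\label{update}
X_t=\sup\{r\in\R:\ \hat\rho(r,t-)>0\}
\end{equation}
at all times. We approximate it by imposing this relation on a grid only.

\begin{definition}[$\delta$-solutions]
For $\delta>0$, the {\em $\delta$-solution} is the function $X$ which is constant in each interval $[k\delta,(k+1)\delta)$ and satisfies \eqref{update} at the {\em update times} $k\delta$, $k\ge0$. A {\em $0$-solution} is a physical solution, and all times are its update times.
\end{definition}

For $\delta>0$ this is an explicit recursion, since $\hat\rho(\cdot,t-)$ depends only on $X$ in $[0,t)$ and tends to $\pm\infty$ as $r\to\mp\infty$. At an update time $\hat\rho(X_t,t-)=0$, which is \eqref{energy} at that time.

\begin{proposition}[Compactness]
\label{prop:comp}
Let $v_0^n\to v_0$ in $L^1$ with $\|v_0^n\|_\infty\le K$. Let $\delta_n\ge0$, $\delta_n\to0$, and let $X^n$ be a $\delta_n$-solution with datum $v_0^n$. Then there is a physical solution $X$ with datum $v_0$ such that, along a subsequence, $X^n_t\to X_t$ at every continuity point $t>0$ of $X$.
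\end{proposition}

\pf {\em The limit.} Since \eqref{energy} holds at update times, the total variation of $X^n$ is at most $\|v_0^n\|_1$. The proof of Lemma \ref{lem:prel}(ii) gives
\begin{equation}
\label{onesided}
X^n_t-X^n_s\le K\sqrt{t-s+\delta_n},\qquad s\le t .
\end{equation}
By Helly's theorem a subsequence converges pointwise. Let $X$ be the right-continuous version of the limit. By \eqref{onesided}, $X_t-X_s\le K\sqrt{t-s}$, the convergence holds at every continuity point $t>0$ of $X$, and
\begin{equation}
\label{liminf}
\liminf_n X^n_{s_n}\ge X_s\qquad\text{whenever }s_n\to s .
\end{equation}
For \eqref{liminf}, compare $X^n_{s_n}$ with $X^n_{s'}$ at a continuity point $s'>s$ and let $s'\downarrow s$.

\smallskip
{\em The limit is a weak solution.} We use a crossing argument as in \cite{DIRT,CRS}. Fix a continuity point $t>0$ and let $\tau^n$, $\tau$ be the absorption times for $X^n$, $X$.

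If $\tau>t$, then $\tau^n>t$ for large $n$ by \eqref{liminf}. The event $\tau=t$ forces $B_t=X_t$ and is negligible. If $\tau<t$, then almost surely $B_{\tau+h}>B_\tau+K\sqrt h\ge X_{\tau+h}$ for some arbitrarily small $h$, by the strong Markov property and the law of the iterated logarithm. Hence $B_s>X_s$ at some continuity point $s<t$, and $\tau^n<t$ for large $n$.

It follows that $v^n(\cdot,t)\to v(\cdot,t)$ in $L^1$. For $X^n$ the error in \eqref{energy} is the integral of the temperature absorbed since the last update, which is at most $K\sqrt{\delta_n}$ in absolute value. So $X$ satisfies \eqref{energy} at its continuity points, and at all times by right-continuity.

\smallskip
{\em The limit is physical.} We check \eqref{noover}. If $X^n>b$ in a time interval $[s,s')$, only the paths which touch $b$ can change the integral of $v^n$ over $(-\infty,b)$. Therefore
\begin{equation}
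\label{slowchange}
|\hat\rho^n(b,s'-)-\hat\rho^n(b,s)|\le2K\int P_r\big[B\text{ touches $b$ by time }s'-s\big]dr\le4K\sqrt{s'-s}.
\end{equation}
The same holds with $s=0-$.

Suppose that $\rho(b,t-)>\epsilon>0$ for some $b\in(X_t,X_{t-})$, and choose $h$ with $4K\sqrt h<\epsilon$. If $t>0$, take a continuity point $s\in(t-h,t)$, $s>0$, such that $X_s>b$ and $\hat\rho(b,s)>\epsilon$. If $t=0$, take $s=0-$. For large $n$ we have $X^n_s>b$ and $\hat\rho^n(b,s)>\epsilon$.

Let $s'$ be the first time after $s$ with $X^n_{s'}\le b$; it is an update time. If $s'\le s+h$, then $\hat\rho^n(b,s'-)>0$ by \eqref{slowchange}, and \eqref{update} gives $X^n_{s'}>b$, which is absurd. Thus $X^n>b$ in $[s,s+h]$, whence $X_t\ge b$. This contradicts the choice of $b$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm:exist}(a) and of Theorem \ref{thm:uniq}(c).}
For the first, apply Proposition \ref{prop:comp} with $v_0^n=v_0$ and $\delta_n=1/n$. For the second, apply it with $\delta_n=0$ to an arbitrary subsequence. \qed

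\section{Structure of the singularities}
\label{sec:4}

Throughout this section $X$ is a physical solution.

\begin{proposition}[Regularity criterion]
\label{prop:reg}
Let $\ga$ be continuous in $[t_1,t_2]$, $t_1\ge0$, with $\rho(\ga(t),t)>0$ for all $t\in[t_1,t_2]$. Suppose that $\rho(\cdot,t_1)\ge0$ in $(\ga(t_1),X_{t_1})$. Then $(X,v)$ is classical in $(t_1,t_2)$.
\end{proposition}

\pf By Lemma \ref{lem:max}, $\rho(r,t)>0$ for $\ga(t)\le r<X_t$ and $t\in(t_1,t_2]$. By Lemma \ref{lem:good} there are times $t_3>t_1$, as close to $t_1$ as we wish, at which \eqref{good} holds. Fix one of them. For a large constant $C$ we have $|v|\le C\rho$ on the segment $[\ga(t_3),X_{t_3})\times\{t_3\}$, and also on $\ga$ during $[t_3,t_2]$. Lemma \ref{lem:max}, applied to $C\rho\pm v$, extends this inequality to the region between $\ga$ and the edge.

Now $\rho$ is Lipschitz in $r$ and is bounded below on $\ga$, so $X_t-\ga(t)$ is bounded below. Hence, with another constant,
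\begin{equation}
\label{linear}
|v(X_t-x,t)|\le Cx\qquad\text{for all }x>0,\ t\in[t_3,t_2].
\end{equation}
Then $\rho(X_t-x,t)\ge2x-Cx^2$. The same bound holds for the left limits in time, so by \eqref{jump} $X$ is continuous in $[t_3,t_2]$.

Let $[s,s+h]\subset[t_3,t_2]$ and $\Delta=\max_{t\in[s,s+h]}|X_t-X_s|$. By \eqref{incr} and \eqref{linear},
\[
\Delta\le C\int_0^\infty x\,P_0\Big[\Delta+\max_{u\le h}B_u\ge x\Big]dx\le C(\Delta^2+h).
\]
By uniform continuity $C\Delta\le1/2$ for small $h$, and then $\Delta\le2Ch$. Thus $X$ is Lipschitz.

The rest is the usual bootstrap. As a function of $y=r-X_t$ and $t$, $v$ solves $v_t=\frac12v_{yy}+\dot X_tv_y$ for $y<0$. The drift is bounded, and $v$ vanishes continuously at $y=0$. The $L^p$ theory \cite[Chapter VII]{Lieb} shows that, locally in $(t_3,t_2)$, $v\in W^{2,1}_p$ up to $y=0$ for every $p<\infty$. So $v_y$ is H\"older continuous up to the boundary. Differentiating \eqref{energy} gives $\dot X_t=-\frac12v_r(X_t,t)$, so $\dot X$ is H\"older continuous. Repeated use of the Schauder estimates \cite[Chapter IV]{Lieb} and of this identity shows that $X$ and $v$ are $C^\infty$. \qed

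\begin{lemma}[Backward curves]
\label{lem:curves}
Let $0\le s<t$, and let $r_0<\dots<r_n$ be points at which $\rho(\cdot,t)$ takes non-zero values of alternating signs. Then there are continuous curves $\ga_0<\dots<\ga_n$ on $[s,t]$, with $\ga_i(t)=r_i$, along each of which $\rho$ is non-zero and has constant sign.
\end{lemma}

\pf Start the martingale of Lemma \ref{lem:prel}(iv), with $f=\rho$, from $(r_i,t)$. It is continuous and its initial value is not zero. By optional stopping, with positive probability it does not vanish during $[0,t-s]$. Take one such path and put $\ga_i(t-u)=W_u$. Consecutive curves carry opposite signs, so they cannot meet. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm:exist}(b).}
By Lemma \ref{lem:curves}, $N$ is non-increasing. At a time $s$ where \eqref{good} holds, $\rho(\cdot,s)$ is analytic in $(-\infty,X_s)$ and positive near both ends of this interval. It therefore has finitely many zeros there. Such times exist arbitrarily close to $0$, so $N(t)<\infty$ for all $t>0$.

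By Lemmas \ref{lem:prel}(iii) and \ref{lem:jump}, when $N(t)$ is finite a longest alternating sequence begins and ends with a positive value. So $N(t)$ is even.

It remains to show that $t$ is regular whenever $N(s)=N(t)$ for some $s<t$. Let $n=N(t)$, take an alternating sequence $r_0<\dots<r_n$ at time $t$, and let $\ga_i$ be the curves of Lemma \ref{lem:curves}. Then $\rho>0$ along $\ga_n$. Moreover $\rho(\cdot,s)\ge0$ to the right of $\ga_n(s)$, since otherwise $N(s)>n$. Prolong $\ga_n$ by the constant $r_n$ for a short time after $t$; by right-continuity $\rho$ remains positive along it. Proposition \ref{prop:reg} now shows that $t$ is regular. Thus $N$ drops by at least $2$ at each singular time. \qed

\section{Uniqueness}
\label{sec:5}

\subsection{The key inequality}

Let $X^1$ and $X^2$ be physical solutions with the same datum. Recall that $v^i$ and $\rho^i$ vanish to the right of $X^i_t$.

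\begin{proposition}
\label{prop:key}
Suppose that $X^1=X^2$ in $[0,t_0]$, $t_0\ge0$, and let $t_1>t_0$. Suppose that at every $t\in(t_0,t_1)$ which is regular for both solutions, and at which $X^1_t<X^2_t$, we have
\begin{equation}
\label{alt}
\text{either}\quad\rho^2(X^1_t,t)>0,\qquad\text{or}\quad v^2(X^1_t,t)\le0\ \text{ and }\ \dot X^1_t\le0 .
\end{equation}
Then $X^1\le X^2$ in $(t_0,t_1)$.
\end{proposition}

\pf Put $w=\rho^1-\rho^2$ and $\omega=v^1-v^2$. For $\ell>L$ define
\[
D_\ell(t)=\int_{-\ell}^{X^1_t}w^+(r,t)\,dr .
\]
This function is c\`adl\`ag and $D_\ell(t_0)=0$. It has no upward jumps. Indeed, at a jump time the interval of integration can only shrink, $\rho^1$ does not change in the new interval, and $\rho^2$ can only increase, by \eqref{noover}. We claim that
\begin{equation}
\label{Dprime}
\dot D_\ell(t)\le|\omega(-\ell,t)|
\end{equation}
almost everywhere in each subinterval of $(t_0,t_1)$ made of times regular for both solutions.

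In such an interval $w$ is locally Lipschitz in $(r,t)$, $\omega$ is locally Lipschitz in $r$, and $w_t=-\omega_r$. So $D_\ell$ is locally Lipschitz, and for almost every $t$
\begin{equation}
\label{sum}
\dot D_\ell(t)=\dot X^1_t\,w^+(X^1_t,t)+\sum_{(a,b)}\big(\omega(a,t)-\omega(b,t)\big),
\end{equation}
where the sum is over the components $(a,b)$ of $\{r\in(-\ell,X^1_t):w(r,t)>0\}$. If $X^1_t\ge X^2_t$ the first term vanishes. Otherwise it is non-positive by \eqref{alt}.

To bound the sum we omit the variable $t$. For $r<X^1$, \eqref{rho} gives
\[
w_r=-2\omega-2\cdot\one_{r>X^2}.
\]
There are three kinds of endpoints besides $-\ell$.
\begin{itemize}
\item At $a>-\ell$ we have $w_r(a+)\ge0$, so $\omega(a)\le-\one_{a\ge X^2}$.
\item At $b<X^1$ we have $w_r(b-)\le0$, so $-\omega(b)\le\one_{b>X^2}$.
\item At $b=X^1$ we have $-\omega(b)=v^2(X^1)\le0$. This is clear if $X^1\ge X^2$. If $X^1<X^2$ it follows from \eqref{alt}, because under the first alternative $w(X^1)<0$ and $X^1$ is not an endpoint.
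\end{itemize}
Hence, apart from the term $\omega(-\ell)$, a component contributes at most $\one_{X^2<b<X^1}-\one_{a\ge X^2}$. This is positive only for a component with $a<X^2<b<X^1$, and there is at most one such component. If there is one, then $w=\rho^1>0$ immediately to the left of $X^1$. So there is another component, ending at $X^1$ and starting to the right of $X^2$, and it contributes at most $-1$. This proves \eqref{Dprime}.

By Theorem \ref{thm:exist}(b) the singular times can accumulate only at $0$. Therefore $D_\ell(t)\le\int_{t_0}^t|\omega(-\ell,s)|\,ds$. By \eqref{back}, the integrand is at most $K$ times the probability that a Brownian motion from $-\ell$ reaches $-L$ by time $t_1$, and this vanishes as $\ell\to\infty$. Thus $\rho^1(\cdot,t)\le\rho^2(\cdot,t)$ to the left of $X^1_t$. If $X^2_t<X^1_t$, we would have $\rho^1(\cdot,t)\le0$ in $(X^2_t,X^1_t)$, against Lemma \ref{lem:jump}. \qed

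\subsection{Conclusion of the proof of Theorem \ref{thm:uniq}}

Part (c) was proved in Section \ref{sec:3}. Suppose that $t_0=\inf\{t:X^1_t\ne X^2_t\}$ is finite. By \eqref{update} the two solutions agree also at time $t_0$. We shall verify \eqref{alt} in a short interval $(t_0,t_0+h)$, for both orders of the two solutions. Proposition \ref{prop:key} then contradicts the definition of $t_0$.

\smallskip
{\em First case: $\rho(\cdot,t_0)\ge0$ in a left neighborhood of $X_{t_0}$.} This always holds if $t_0>0$, by Lemma \ref{lem:jump} and because $N(t_0)<\infty$. Choose $b$ in this neighborhood with $\rho(b,t_0)>0$. For a short time after $t_0$ we have $X^i_t>b$ and $\rho^i(b,t)>0$. By Lemma \ref{lem:max}, $\rho^i(\cdot,t)>0$ in $(b,X^i_t)$, which gives the first alternative in \eqref{alt}. This proves (a), and (b) under the condition on $\rho_0$.

\smallskip
{\em Second case: $t_0=0$ and $v_0\le0$ in $(a,X_0)$ for some $a<X_0$.} If $v_0=0$ a.e.\ there, we are in the first case. Otherwise let $b\in(a,X_0)$ be a Lebesgue point with $v_0(b)<0$. As $t\downarrow0$ we have $X^i_t\to X_0$, and hence $v^i(b,t)\to v_0(b)$ by \eqref{back}. By Lemma \ref{lem:max}, $v^i(\cdot,t)\le0$ in $(b,X^i_t)$ for small $t$. At regular times this implies $\dot X^i_t=-\frac12v^i_r(X^i_t,t)\le0$, which gives the second alternative.

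\smallskip
Finally, suppose that $v_0$ has a left limit at $X_0$. If the limit is larger than $-1$, then $\rho_0(r)=2\int_r^{X_0}(1+v_0)>0$ near $X_0$. If not, then $v_0<0$ near $X_0$. \qed

\section{A datum with a continuum of solutions}
\label{sec:6}

\subsection{The mass removed at the edge}

For a physical solution define the signed measure
\begin{equation}
\label{alpha}
\alpha(S)=\int\rho_0(r)\,P_r\big[(B_\tau,\tau)\in S\big]\,dr .
\end{equation}
It has finite variation on each strip $\R\times[0,T]$, because $X\ge-L$ and $\rho_0$ grows linearly.

\begin{lemma}[Mass loss]
\label{lem:loss}
If $S\subset\R\times[0,T]$ is a Borel set, then
\begin{equation}
\label{lossup}
\alpha(S)\le T .
\end{equation}
For $0\le s<t$,
\begin{equation}
\label{lossdown}
t-s\le\int\rho^+(r,s)\,P_{r;s}[\tau_s\le t]\,dr\le\int\rho_0^+(r)\,P_r[s<\tau\le t]\,dr .
\end{equation}
\end{lemma}

\pf We show that $\alpha=\delta_{X_t}(dr)\,dt-\eta$, where $\eta\ge0$ gives no mass to the graph of $X$. Let $f$ be a smooth function with compact support, carried by an interval of regular times. By It\^o's formula, \eqref{dual} and $\rho(\cdot,t)=T_t\rho_0$, followed by an integration by parts with \eqref{fick},
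\[
\int f\,d\alpha=\iint\rho\,\big(f_t+\tfrac12f_{rr}\big)\,dr\,dt=\int f(X_t,t)\,dt .
\]
The remaining times, namely $0$ and the singular ones, are countably many. At such a time \eqref{dual} gives $\alpha(dr\times\{t\})=\one_{r\ge X_t}\,\rho(r,t-)\,dr$, which is non-positive by \eqref{noover}. This proves the decomposition, and \eqref{lossup} follows.

Let $\Gamma$ be the graph of $X$ over $(s,t]$. By the decomposition and the Markov property,
\[
t-s=\alpha(\Gamma)=\int\rho(r,s)\,P_{r;s}\big[(B_{\tau_s},\tau_s)\in\Gamma\big]\,dr .
\]
This gives the first inequality in \eqref{lossdown}. The second follows from $\rho^+(\cdot,s)\le T_s\rho_0^+$. \qed

\subsection{Construction of the datum}

Fix a smooth probability density $\psi$ supported in $[-1,1]$. For a large parameter $\la$ put
\[
M=\la^{5/2},\qquad R=\la^5,\qquad \varphi(r)=M\big[\psi(r+R)-2\psi(r+R-4)\big].
\]
The cell $\varphi$ consists of a positive bump of mass $M$ in $[-R-1,-R+1]$ and a negative bump of mass $2M$ in $[-R+3,-R+5]$. Let $\varphi_k(r)=\la^k\varphi(\la^{-k}r)$. Let $\chi$ be a smooth function with $-2\le\chi'\le0$, which vanishes in $[-\la R,\infty)$ and has slope $-2$ in $(-\infty,-\la R-1]$. We define
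\begin{equation}
\label{datum}
\rho_0=\chi+\sum_{k\le0}\varphi_k,\qquad
\rho_0^a=\chi+\sum_{k=-n}^{0}\varphi_k+\theta\,\varphi_{-n-1}\quad(a=n+\theta,\ n\in\{0,1,\dots\},\ 0\le\theta<1).
\end{equation}
The corresponding temperatures are $v_0=-\frac12\rho_0'-1$ and $v_0^a=-\frac12(\rho_0^a)'-1$ in $(-\infty,0)$.

The cells have disjoint supports. So these data are smooth in $(-\infty,0)$, have compact support, and are bounded by $K=1+M\|\psi'\|_\infty$. The map $a\mapsto v_0^a$ is continuous in $L^1$, and $v_0^a\to v_0$ in $L^1$ as $a\to\infty$. For the datum $v_0$ we have $X_0=0$, since the positive bumps accumulate at the origin. For $v_0^a$ the edge starts at the right end of the last positive bump. Hence Theorem \ref{thm:uniq}(b) applies, and there is a unique physical solution $X^a$.

\begin{definition}[Quick and slow]
A solution $X$ is {\em quick at scale $k$} if $X_t\le-2R\la^k$ for some $t\le\la^{2k}\cdot\la$. It is {\em slow at scale $k$} if $X_t>-\frac32R\la^k$ for all $t<\la^{2k}M/2$.
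\end{definition}

\subsection{The alternation lemma}

\begin{lemma}[Alternation]
\label{lem:gate}
There is $\la_0$ such that the following holds for $\la\ge\la_0$ and all integers $n\ge0$ and $-n\le k\le0$. If $X^n$ is quick at scale $k-1$, then it is slow at scale $k$. If it is slow at scale $k-1$, then it is quick at scale $k$.
\end{lemma}

\pf Physical solutions are preserved by the change of scale
\[
X_t\mapsto\la^{-k}X_{\la^{2k}t},\qquad \rho(r,t)\mapsto\la^{-k}\rho(\la^kr,\la^{2k}t).
\]
We may thus take $k=0$ and consider a physical solution $X$ whose initial density, again called $\rho_0$, has the form $\varphi+\rho_{\rm near}+\rho_{\rm far}$. Here $\rho_{\rm near}$ is supported in $[-(R+1)/\la,0]$, $\rho_{\rm far}$ is supported in $(-\infty,-\la R/2]$, and
\begin{equation}
\label{nearfar}
\int|\rho_{\rm near}|\le3M\sum_{i\ge1}\la^{-2i}\le4\sqrt\la,\qquad|\rho_{\rm far}(r)|\le CM|r| ,
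\end{equation}
with $C$ depending only on $\psi$.

We call a quantity {\em negligible} if it vanishes faster than any power of $1/\la$, uniformly in $n$ and $k$. The probability that $B$ moves by at least $x$ within time $h$ is at most $2e^{-x^2/2h}$. So the probability of moving by $1$ within time $2/\la$ is negligible, and so is that of moving by $R/4$ within time $M$. For the same reason
\begin{equation}
\label{far}
\int|\rho_{\rm far}(r)|\,P_r\big[B\text{ reaches $-2R$ by time }M\big]\,dr\quad\text{is negligible.}
\end{equation}

\smallskip
{\em Quick implies slow.} By assumption $X_\si\le-2R/\la$ for some $\si\le1/\la$. We first claim that
\begin{equation}
\label{passes}
X_{\si'}\le-R+2\qquad\text{for some }\si'\le2/\la .
\end{equation}
Suppose not. By \eqref{lossdown},
\[
\frac1\la\le\int\rho_0^+(r)\,P_r\big[1/\la<\tau\le2/\la\big]\,dr .
\]
A path from the support of $\rho_{\rm near}$ which is still alive at time $\si$ has moved by more than $1$. A path from the positive bump of $\varphi$ which is absorbed by time $2/\la$ has moved by at least $1$. Together with \eqref{far}, this shows that the right hand side is negligible, a contradiction. So \eqref{passes} holds.

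Suppose now that $X_{T}\le-\frac32R$ for some $T<M/2$, and put
\[
S_0=[-R+2,\infty)\times[0,2/\la],\qquad S=\big([-\tfrac32R,\infty)\times[0,T]\big)\setminus S_0 .
\]
We estimate the contributions to $\alpha(S)$ in \eqref{alpha}.
\begin{itemize}
\item Consider a path from the positive bump which moves by less than $1$ within time $2/\la$ and by less than $R/4$ within time $M$. It avoids $S_0$ and stays to the right of $-\frac32R$. It is therefore absorbed by time $T$, at a point of $S$. So the positive bump contributes $M$, up to a negligible error.
\item Consider a path from the negative bump which moves by less than $1$ within time $2/\la$. By \eqref{passes} it is absorbed at a point of $S_0$. So the contribution of the negative bump is negligible.
\item The contribution of $\rho_{\rm near}$ is at least $-4\sqrt\la$, and that of $\rho_{\rm far}$ is negligible by \eqref{far}.
\end{itemize}
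Hence $\alpha(S)\ge M-5\sqrt\la>M/2$ for large $\la$. This contradicts \eqref{lossup}, so $X$ is slow at scale $0$.

\smallskip
{\em Slow implies quick.} By assumption $X_t>-\frac32R/\la$ for $t<M/(2\la^2)=\sqrt\la/2$. Put $s=\sqrt\la/4$, and suppose that $X_t>-2R$ for all $t\le\la$. By \eqref{lossdown} and $\rho(\cdot,s)=T_s\rho_0$,
\begin{equation}
\label{late}
\la-s\le\int(T_s\varphi)^+\,dr+\int|\rho_{\rm near}|\,dr+\int|\rho_{\rm far}(r)|\,P_r[\tau\le\la]\,dr .
\end{equation}
The last term is negligible by \eqref{far}. Up to time $s$ the edge stays at distance at least $R/2$ from the support of $\varphi$, so $\|T_s\varphi-G_s*\varphi\|_1$ is negligible by \eqref{dual}.

It remains to estimate the free evolution of the cell. Since $G_s(x-4)/G_s(x)=e^{(4x-8)/s}$, we have $G_s(x)>2G_s(x-4)$ only when $x<2-\frac s4\log2$. Therefore
\[
\int(G_s*\varphi)^+\,dr\le M\int\big(G_s(x)-2G_s(x-4)\big)^+dx\le M\,P_0\Big[B_s<2-\frac s4\log2\Big].
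\]
For large $\la$ this is at most $Me^{-c\sqrt\la}$, with $c>0$ an absolute constant, so it is negligible. Thus \eqref{late} and \eqref{nearfar} give $\la-\sqrt\la/4\le5\sqrt\la$, which is false for large $\la$. So $X$ is quick at scale $0$. \qed

\subsection{Conclusion of the proof of Theorem \ref{thm:non}}

Fix $\la\ge\la_0$ so large that $K\sqrt M\le R/4$. This is possible because $K\sqrt M=O(\la^{15/4})$. For an integer $n\ge0$,
\[
X^n_0\le(-R+1)\la^{-n}\le-2R\la^{-n-1},
\]
so $X^n$ is quick at scale $-n-1$. Applying Lemma \ref{lem:gate} to $k=-n,\dots,0$, we find that at scale $0$ the solution $X^n$ is slow if $n$ is even and quick if $n$ is odd.

Let $J(X)$ be the average of $X_t$ over $t\in[\la,M/2]$. If $n$ is even, then $J(X^n)\ge-\frac32R$. If $n$ is odd, Lemma \ref{lem:prel}(ii) gives $X^n_t\le-2R+K\sqrt M$ in this interval, so $J(X^n)\le-\frac74R$.

By Theorem \ref{thm:uniq}(c) and bounded convergence, $a\mapsto J(X^a)$ is continuous. Hence for every $y\in[-\frac74R,-\frac32R]$ and every $n$ there is $a_n\in[n,n+1]$ with $J(X^{a_n})=y$. By Proposition \ref{prop:comp}, a subsequence of $X^{a_n}$ converges to a physical solution $X$ with datum $v_0$, and $J(X)=y$. Different values of $y$ give different solutions. \qed

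\end{document}
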